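\documentclass[12pt,fleqn]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fG}{\mathfrak G}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\CC}{\mathcal C}
\newcommand{\er}{\mathbb R}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\btu}{\bigtriangleup}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\addN}{\operatorname{add}(\mathcal N)}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newenvironment{mypr}{\noindent{\em Proof.}\ }{\ $\diamondsuit$\medskip}
\newcommand{\mysec}[1]{\medskip\pagebreak[2]\refstepcounter{section}
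\begin{center}\sc\arabic{section}. #1\end{center}\nopagebreak}

\title{Measures on Rosenthal compacta\\ are countably determined}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 {\em Mathematics Subject Classification}: Primary 28C15, 46A50; Secondary 03E17, 28A60, 54C35.}
\footnotetext{{\em Key words and phrases:} countably determined measure, Rosenthal compact, fragmented function, countable tightness, additivity of measure.}

\begin{abstract}
We prove that every Radon measure on a Rosenthal compactum is countably determined, which answers a question of Pol. The same holds for every pointwise compact set of fragmented functions on a separable metrizable space. We also settle a problem of Plebanek and Sobota: the statement that all measures on $K$ are countably determined whenever $P(K^\omega)$ is Fr\'echet--Urysohn is equivalent to $\addN>\omega_1$. Under Martin's axiom MA$(\omega_1)$, countable tightness of $K$ is already sufficient.
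\end{abstract}

\mysec{Introduction}

Let $K$ be a compact Hausdorff space and let $P(K)$ be the set of its Radon probability measures, with the $weak^*$ topology. We call $\mu\in P(K)$ {\em countably determined} if some countable family $\FF$ of closed sets satisfies
\[\mu(U)=\sup\{\mu(F): F\in\FF,\ F\sub U\}\]
for all open $U\sub K$. Such a measure has {\em countable type}, that is, $L_1(\mu)$ is separable. The converse is false in general.

A {\em Rosenthal compactum} is a space homeomorphic to a pointwise compact set of functions of the first Baire class on a Polish space. Pol \cite{Po82} asked whether all measures on such a space are countably determined; see also Mercourakis \cite{Me96}. That they have countable type was announced by Bourgain and proved by Todor\v{c}evi\'c \cite{To99}. The closest earlier work is that of Marciszewski and Plebanek \cite{MP12}, who obtained two results on a compact set $K\sub\er^X$.

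\begin{enumerate}
\item[(1)] If $X$ is a Borel subset of a Polish space and each $g\in K$ has only countably many discontinuities, then every $\mu\in P(K)$ is countably determined.
\item[(2)] If $X$ is separable metrizable and the restriction of each $g\in K$ to each nonempty closed set has a point of continuity, then every $\mu\in P(K)$ has countable type.
\end{enumerate}

Theorem \ref{main} below gives the conclusion of (1) under the hypothesis of (2), and in fact under a weaker one. In particular, Pol's question has a positive answer.

One may then ask whether the representation by functions is needed at all. If $K$ is Rosenthal compact then $P(K^\omega)$ is Fr\'echet--Urysohn, by theorems of Godefroy \cite{Go80} and of Bourgain, Fremlin and Talagrand \cite{BFT}. Plebanek and Sobota \cite{PS15} showed that countable tightness of $P(K\times K)$ forces all measures on $K$ to have countable type. They recorded Pol's question as open, and asked whether all measures on $K$ are countably determined when $P(K)$ or $P(K^\omega)$ is Fr\'echet--Urysohn. We show that both versions are independent of ZFC. The answer to the second is positive exactly when $\addN$, the additivity of Lebesgue measure, exceeds $\omega_1$ (Corollary \ref{equiv}).

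The positive half of this result, Theorem \ref{tight}, applies to all countably tight compacta. Under MA$(\omega_1)$ their measures were known to have countable type, by Fremlin \cite{Fr97}, and separable supports, see \cite{BP16}. Plebanek \cite{Pl00} had obtained consistent countable determinacy for first-countable compacta. In the other direction, Koszmider and Silber \cite{KS} used $\diamondsuit$ to construct a space $K$ with $P(K)$ countably tight which carries a measure of uncountable type. The survey \cite{Pl24} gives further background.

Our method is to compare a continuous function with its upper and lower envelopes over countable subalgebras of the measure algebra. These are defined in section 2. Section 3 contains the main tool, Lemma \ref{key}, which is applied to fragmented functions in section 4 and to countably tight spaces in section 5. The counterexample is built in section 6. Sections 2--4 use no additional axioms and no forcing.

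\mysec{Envelopes}

In sections 2 and 3 we fix $\mu\in P(K)$ and denote its measure algebra by $\fA$. We write $[f>r]$ for the element of $\fA$ given by the set $\{f>r\}$, and say that $a$ {\em meets} $b$ if $a\wedge b\ne0$. Inequalities in $L_\infty(\mu)$, also those holding ``on $a$'' for $a\in\fA$, are meant almost everywhere. Bounded families in $\fA$ and in $L_\infty(\mu)$ have suprema, and each supremum is attained on a countable subfamily. Hence monotone $\omega_1$-sequences in $\fA$ are eventually constant.

Subalgebras of $\fA$ are only required to be closed under finite operations. For a subalgebra $\fD$ and $f\in L_\infty(\mu)$ put
\[\ell_\fD f=\sup\{\varphi:\varphi\le f\},\qquad u_\fD f=\inf\{\varphi:\varphi\ge f\},\]
where $\varphi$ ranges over the $\fD$-simple functions. Then $\ell_\fD f\le f\le u_\fD f=-\ell_\fD(-f)$, and both envelopes move towards $f$ when $\fD$ is enlarged. We need three more properties.

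\begin{enumerate}
\item[(E1)] If $d\in\fD$ and $f\le h$ on $d$, then $\ell_\fD f\le\ell_\fD h$ and $u_\fD f\le u_\fD h$ on $d$.
\item[(E2)] $[\ell_\fD f>r]$ is the supremum of those $d\in\fD$ on which $f\ge r'$ for some $r'>r$. The dual statement holds for $[u_\fD f<r]$.
\item[(E3)] $u_\fD(\max(f,p)+\eps)\le\max(u_\fD f,p)+\eps$ for all constants $p,\eps$.
\end{enumerate}

For (E1), replace a simple function outside $d$ by a suitable constant. For (E2), use (E1) and the fact that $[\ell_\fD f>r]$ is the supremum of the elements $[\varphi>r]$ with $\varphi\le f$. For (E3), note that $\max(\varphi,p)+\eps$ is simple whenever $\varphi$ is.

\begin{lem}\label{crit}
Let $\Phi\sub C(K)$ separate the points of $K$ and satisfy $\Phi=-\Phi$. If there is a countable subalgebra $\fD$ such that $\ell_\fD f=f$ for all $f\in\Phi$, then $\mu$ is countably determined.
\end{lem}

\begin{mypr}
For $d\in\fD$ let $F_d$ be the support of the restriction of $\mu$ to $d$. Let $\FF$ be the countable lattice generated by these closed sets. If $f\in\Phi$ and $f\ge r'$ on $d$, then $F_d\sub\{f\ge r'\}$. By (E2), the set $\{f>r\}$ is therefore covered, up to a null set, by the sets $F_d$ that it contains.

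We finish as in \cite[section 2]{MP12}. The open sets approximated from below by $\FF$ form a lattice, and this lattice contains the subbase $\{\{f>r\}:f\in\Phi,\ r\in\er\}$. A compact subset of an open set $U$ is covered by a finite union of basic sets contained in $U$. So by inner regularity $\FF$ approximates every open set.
\end{mypr}

\mysec{Two lemmas on $\omega_1$-sequences}

Let $\Phi\sub C(K)$ and let $\fD\sub\fE$ be countable subalgebras of $\fA$. We say that $\fE$ {\em controls $\fD$ on $\Phi$} if
\[u_\fE\,\ell_\fD f\le f\qquad\mbox{for all } f\in\Phi.\]
Every larger countable subalgebra then controls $\fD$ as well. If $\Phi=-\Phi$, we also get $\ell_\fE\,u_\fD f\ge f$ for $f\in\Phi$.

For sets of ordinals, $S_0<S_1$ means that each element of $S_0$ precedes each element of $S_1$. A family in $\fA$ is {\em centered} if its finite subfamilies have nonzero infima.

\begin{lem}\label{key}
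Suppose that a countable subalgebra $\fD$ is controlled on $\Phi$ by no countable subalgebra. Then there are reals $r<s$, functions $f_\alpha\in\Phi$ and nonzero $b_\alpha\in\fA$, for $\alpha<\omega_1$, with the following property. Whenever $S_0<S_1$ and $\{b_\alpha:\alpha\in S_0\cup S_1\}$ is centered, there is $z\in K$ such that
\[f_\alpha(z)\le r\ \mbox{ for }\alpha\in S_0,\qquad f_\alpha(z)\ge s\ \mbox{ for }\alpha\in S_1.\]
\end{lem}

\begin{mypr}
At stage $\alpha$ let $\fE_\alpha$ be generated by $\fD\cup\{b_\beta:\beta<\alpha\}$. It does not control $\fD$, so there are $f_\alpha\in\Phi$ and rationals $r_\alpha<s_\alpha$ such that
\[b_\alpha=[f_\alpha<r_\alpha]\wedge[u_{\fE_\alpha}\ell_\fD f_\alpha>s_\alpha]\ne0.\]
After passing to an uncountable subsequence we have $r_\alpha=r$ and $s_\alpha=s$ for all $\alpha$, and $\fE_\alpha$ still contains $\fD$ and the earlier $b_\beta$.

\step{Claim.} If $e\in\fE_\alpha$ meets $b_\alpha$, then $e$ meets some $d\in\fD$ with $d\le[f_\alpha\ge s]$.
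\medskip

Otherwise $\ell_\fD f_\alpha\le s$ on $e$ by (E2). Then $u_{\fE_\alpha}\ell_\fD f_\alpha\le s$ on $e$ by (E1), so $e$ does not meet $b_\alpha$. This proves the claim.

By compactness it is enough to treat finite $S_0$ and $S_1$. Put $b=\bigwedge_{\alpha\in S_0}b_\alpha$ and list $S_1$ in {\em decreasing} order as $\alpha_1>\dots>\alpha_k$. We choose $d_i\in\fD$ with $d_i\le[f_{\alpha_i}\ge s]$ so that
\[b\wedge d_1\wedge\dots\wedge d_i\wedge b_{\alpha_{i+1}}\wedge\dots\wedge b_{\alpha_k}\neq0.\]
For $i=0$ this inequality holds by centeredness. If it holds for $i-1$, then
\[e=b\wedge d_1\wedge\dots\wedge d_{i-1}\wedge b_{\alpha_{i+1}}\wedge\dots\wedge b_{\alpha_k}\]
belongs to $\fE_{\alpha_i}$ and meets $b_{\alpha_i}$, and the claim provides $d_i$.

On the nonzero element $b\wedge d_1\wedge\dots\wedge d_k$ we have $f_\alpha\le r$ for $\alpha\in S_0$ and $f_\alpha\ge s$ for $\alpha\in S_1$. So some point of $K$ satisfies these inequalities.
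\end{mypr}

The next lemma is a two-colour version of \cite[Theorem 3.2]{MP12}, whose proof goes back to Marciszewski \cite{Ma92}.

\begin{lem}\label{two}
Let $X$ be separable metrizable, and let $x_\alpha\in X$ and $b_\alpha\in\fA\sm\{0\}$ for $\alpha<\omega_1$. Then there are nonempty sets $S_0<S_1$ such that $\{b_\alpha:\alpha\in S_0\cup S_1\}$ is centered and the sets $\{x_\alpha:\alpha\in S_0\}$, $\{x_\alpha:\alpha\in S_1\}$ have the same closure.
\end{lem}

\begin{mypr}
Fix a countable base $\UU$ of $X$. For $U\in\UU$ the elements $\bigvee\{b_\alpha:\alpha\ge\gamma,\ x_\alpha\in U\}$ decrease with $\gamma$, so they are eventually equal to some $c_U$. Take $\gamma_0$ from which this holds for all $U\in\UU$. Next take $\delta>\gamma_0$ so large that, with $T_0=[\gamma_0,\delta)$ and $T_1=[\delta,\omega_1)$,
\[c_U=\bigvee\{b_\beta:\beta\in T_i,\ x_\beta\in U\}\qquad\mbox{for } U\in\UU,\ i=0,1.\]

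Let $J\sub T_0\cup T_1$ be finite with $b_J=\bigwedge_{\alpha\in J}b_\alpha\ne0$. Consider a triple $(\alpha,U,i)$ with $\alpha\in J$, $x_\alpha\in U\in\UU$ and $i\in\{0,1\}$. Since $b_J\le b_\alpha\le c_U$, there is $\beta\in T_i$ with $x_\beta\in U$ and $b_{J\cup\{\beta\}}\neq0$.

Start with $J=\{\gamma_0\}$ and make $\omega$ such extensions, so that every triple which appears is eventually handled. If $S$ is the union of the finite sets obtained, then $S_i=S\cap T_i$ are as required.
\end{mypr}

\mysec{Measures on Rosenthal compacta}

A function $g:X\to\er$ is {\em fragmented} if for every nonempty $Y\sub X$ and $\eps>0$ there is an open set $U$ with $U\cap Y\ne\emptyset$ and $\diam g[U\cap Y]<\eps$. This holds if $g$ has a point of relative continuity in each nonempty closed set, as one sees by considering $\ol Y$. By Baire's theorem, functions of the first Baire class on a Polish space are therefore fragmented.

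\begin{thm}\label{main}
Let $X$ be a separable metrizable space and let $K\sub\er^X$ be a compact set of fragmented functions. Then every $\mu\in P(K)$ is countably determined.
\end{thm}

\begin{mypr}
Define $f_x\in C(K)$ by $f_x(g)=g(x)$, and let $\Phi=\{\pm f_x:x\in X\}$. Fix a countable base $\UU$ of $X$.

\step{(1)} {\em Every countable subalgebra of $\fA$ is controlled on $\Phi$ by a countable subalgebra.}

If not, take $r<s$, $f_\alpha$ and $b_\alpha$ from Lemma \ref{key}. Passing to a subsequence, we may assume that $f_\alpha=\theta f_{x_\alpha}$ with a fixed sign $\theta$. Take $S_0<S_1$ from Lemma \ref{two}. Then there is $g\in K$ with $\theta g(x_\alpha)\le r$ for $\alpha\in S_0$ and $\theta g(x_\alpha)\ge s$ for $\alpha\in S_1$. An open set meeting $Y=\{x_\alpha:\alpha\in S_0\cup S_1\}$ contains points of both kinds. So $g$ is not fragmented, a contradiction.

\step{(2)} Fix a rational $\eps>0$. For $U\in\UU$, call $a\in\fA$ {\em $U$-good} if there is a countable subalgebra $\fD$ such that the inequalities
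\[(\dagger)\qquad u_\fD f_x-\eps\le f_x\le\ell_\fD f_x+\eps\]
hold on $a$ for all $x\in U$. The supremum of countably many $U$-good elements is $U$-good, because countably many countable algebras generate a countable one. Hence there is a largest $U$-good element $a_U$. From now on $\fD$ is a single countable subalgebra that witnesses this for all $U\in\UU$. Put
\[c_x=1-\bigvee\{a_U:x\in U\in\UU\}.\]
For each $x$, the inequalities $(\dagger)$ hold outside $c_x$. We shall prove that $c_x=0$ for all $x$. Suppose that $c_{x_0}\ne0$.

\step{(3)} {\em There are $U\in\UU$, $x_1\in U$, a rational $p$ and a nonzero $a\le c_{x_1}$ such that $p\le f_x\le p+\eps$ on $a\wedge c_x$ for every $x\in U$.}

Choose a countable set $Q\sub X$ containing $x_0$ such that, for all $U\in\UU$ and rational $q$, the suprema
\[\bigvee_{x\in U}(c_x\wedge[f_x>q]),\qquad\bigvee_{x\in U}(c_x\wedge[f_x<q])\]
are attained on $U\cap Q$. For $x\in Q$ let $C_x$ be a Borel set representing $c_x$.

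If $g\in C_{x_0}$, then $Y_g=\{x\in Q:g\in C_x\}$ is nonempty. As $g$ is fragmented, there are $U\in\UU$, $x_1\in U\cap Y_g$ and a rational $p$ with $g[U\cap Y_g]\sub[p,p+\eps]$. There are only countably many triples $(U,x_1,p)$, so for one of them the Borel set
\[C_{x_1}\cap\bigcap_{x\in U\cap Q}\big((K\sm C_x)\cup\{p\le f_x\le p+\eps\}\big)\]
has positive measure. Let $a$ be its class. Then $a$ meets neither $c_x\wedge[f_x>p+\eps]$ nor $c_x\wedge[f_x<p]$ when $x\in U\cap Q$. By the choice of $Q$, the same is true for all $x\in U$.

\step{(4)} {\em The element $a$ is $U$-good.}

By (1) there is a countable subalgebra $\fE$ which contains $a$ and controls $\fD$ on $\Phi$. Let $x\in U$ and $f=f_x$. We have $f\le\ell_\fD f+\eps$ outside $c_x$, and $f\le p+\eps$ on $a\wedge c_x$. Thus
\[f\le\max(\ell_\fD f,p)+\eps\qquad\mbox{on } a.\]
By (E1), (E3) and the choice of $\fE$,
\[u_\fE f\le\max(u_\fE\ell_\fD f,p)+\eps\le\max(f,p)+\eps\qquad\mbox{on } a.\]
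On $a\wedge c_x$ we have $f\ge p$, so $u_\fE f\le f+\eps$ there. Outside $c_x$ we have $u_\fE f\le u_\fD f\le f+\eps$. Hence $u_\fE f_x\le f_x+\eps$ on the whole of $a$. The same argument for $f=-f_x$, with $-p-\eps$ in place of $p$, gives $f_x\le\ell_\fE f_x+\eps$ on $a$. So $\fE$ witnesses that $a$ is $U$-good.

\step{(5)} By (4) we have $a\le a_U\le1-c_{x_1}$, whereas $0\ne a\le c_{x_1}$. This contradiction shows that $(\dagger)$ holds almost everywhere for every $x\in X$. The algebras $\fD$ obtained for $\eps=1,1/2,1/3,\dots$ generate a countable algebra which satisfies the hypothesis of Lemma \ref{crit}.
\end{mypr}

\begin{cor}
Every Radon probability measure on a Rosenthal compactum is countably determined.
\end{cor}

Marciszewski and Plebanek left open whether measures on Rosenthal compacta satisfy the decomposition hypothesis of \cite[Lemma 2.1]{MP12}. They do, even with diameters in place of oscillations at a point.

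\begin{cor}
Let $X$ and $K$ be as in Theorem \ref{main}, $\mu\in P(K)$ and $\eta>0$. Then $X$ is a union of sets $X_n$, $n\in\omega$, for which there are closed sets $L_n\sub K$ with $\mu(L_n)>1-\eta$ and $\diam g[X_n]<\eta$ for all $g\in L_n$.
\end{cor}

\begin{mypr}
Let $\FF$ be a countable family determining $\mu$. Given $x$, cover the range of $f_x$ by open rational intervals $J_1,\dots,J_k$ of length less than $\eta$. Choose $F_i\in\FF$ with $F_i\sub f_x^{-1}[J_i]$ and $\mu(\bigcup_iF_i)>1-\eta$. Only countably many tuples $(J_i,F_i)_{i\le k}$ occur. Let $X_n$ consist of the points assigned to the $n$th tuple, and let $L_n$ be the union of its sets $F_i$.
\end{mypr}

\begin{remark}\rm
One cannot prove Theorem \ref{main} with ``of the first Baire class'' in place of ``fragmented''. Under MA$(\omega_1)$ all subsets of a set $X\sub\er$ of size $\omega_1$ are relatively $F_\sigma$. Then $\{0,1\}^X$ consists of functions of the first Baire class, and its product measure has uncountable type.

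Nor can the determining sets be required to be $G_\delta$. As noted in \cite{MP12}, this fails for the Dirac measure at a non-$G_\delta$ point, and Rosenthal compacta may have such points.
\end{remark}

\mysec{Countably tight compacta}

A space is {\em countably tight} if each point in the closure of a set lies in the closure of a countable subset of it. It is {\em Fr\'echet--Urysohn} if each such point is the limit of a sequence from the set. A {\em slalom} is a sequence of sets $S(n)\sub\omega$ with $|S(n)|\le2^n$. It {\em captures} $h\in\omega^\omega$ if $h(n)\in S(n)$ for all but finitely many $n$. We use Bartoszy\'nski's theorem in the following form.

\begin{thm}[{\cite[Theorem 2.3.9]{BJ}}]\label{bart}
The inequality $\addN>\omega_1$ holds if and only if for every family of $\omega_1$ functions in $\omega^\omega$ some slalom captures all of them.
\end{thm}

The next two lemmas are standard, and we include their short proofs. For the first compare \cite{CKP}; the second is the usual argument with free sequences.

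\begin{lem}\label{dom}
Assume $\addN>\omega_1$. Let $\mu$ have countable type and let $\CC\sub\fA$ have size at most $\omega_1$. Then there is a countable subalgebra $\fE$ such that $c=\bigvee\{e\in\fE:e\le c\}$ for every $c\in\CC$.
\end{lem}

\begin{mypr}
Let $\fA_0$ be a countable subalgebra which is dense in the measure metric. For $c\in\CC$ choose $q_n(c)\in\fA_0$ with $\mu(c\btu q_n(c))<8^{-n}$. By Theorem \ref{bart} there are sets $S(n)\sub\fA_0$ with $|S(n)|\le2^n$ such that, for each $c\in\CC$,
\[q_n(c)\btu q_{n+1}(c)\in S(n)\quad\mbox{for all large } n.\]
We may discard from $S(n)$ the elements of measure at least $2\cdot8^{-n}$. Then $v_m=\bigvee_{n\ge m}\bigvee S(n)$ satisfies $\mu(v_m)\to0$.

For $c\in\CC$ and large $m$ we have $c\btu q_m(c)\le v_m$. Hence $c-v_m=q_m(c)-v_m$. So the algebra generated by $\fA_0$ and the elements $v_m$ is as required.
\end{mypr}

\begin{lem}\label{free}
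Let $r<s$ and let $f_\alpha\in C(K)$ for $\alpha<\omega_1$. Suppose that for each $\delta<\omega_1$ there is $z_\delta\in K$ with $f_\alpha(z_\delta)\le r$ for $\alpha<\delta$ and $f_\alpha(z_\delta)\ge s$ for $\alpha\ge\delta$. Then $K$ is not countably tight.
\end{lem}

\begin{mypr}
Take $z\in\bigcap_{\gamma<\omega_1}\ol{\{z_\delta:\delta>\gamma\}}$. Then $f_\alpha(z)\le r$ for every $\alpha$. On the other hand, each countable set of points $z_\delta$ lies in $\{f_\alpha\ge s\}$ for some $\alpha$.
\end{mypr}

\begin{thm}\label{tight}
Assume $\addN>\omega_1$. If $K$ is a countably tight compact space, then every $\mu\in P(K)$ of countable type is countably determined.
\end{thm}

\begin{mypr}
{\bf (1)} {\em Every countable subalgebra of $\fA$ is controlled on $C(K)$ by a countable subalgebra.}

If not, take $f_\alpha$ and $b_\alpha$ from Lemma \ref{key}. By Lemma \ref{dom}, uncountably many $b_\alpha$ lie above one nonzero element, and so form a centered family. The corresponding functions $f_\alpha$ satisfy the hypothesis of Lemma \ref{free}, a contradiction.

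\step{(2)} Let $a\in\fA$ be nonzero and let $r<s$ be rational. Say that $f$ {\em splits} a subalgebra $\fG$ at $(a,r,s)$ if every nonzero $e\in\fG$ with $e\le a$ meets both $[f<r]$ and $[f>s]$. We claim that {\em there is a countable subalgebra $\fG(a,r,s)$ which no $f\in C(K)$ splits at $(a,r,s)$.}

Otherwise choose, for each $\alpha<\omega_1$, a function $f_\alpha\in C(K)$ splitting the algebra generated by $a$ and the elements $[f_\beta<r]$, $[f_\beta>s]$ with $\beta<\alpha$. Induction on the largest index shows that
\[a\wedge\bigwedge_{\alpha\in J_0}[f_\alpha<r]\wedge\bigwedge_{\alpha\in J_1}[f_\alpha>s]\ne0\]
for all disjoint finite sets $J_0,J_1$. By compactness Lemma \ref{free} applies again.

\step{(3)} Using (1) and (2), construct an increasing chain of countable subalgebras $\fD_\xi$, $\xi<\omega_1$, such that $\fD_{\xi+1}$ controls $\fD_\xi$ on $C(K)$ and contains $\fG(a,r,s)$ for all nonzero $a\in\fD_\xi$ and rational $r<s$. Let $\fD=\bigcup_\xi\fD_\xi$. We claim that {\em $\ell_\fD f=f$ for every $f\in C(K)$.}

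Write $\ul f=\ell_\fD f$ and $\ol f=u_\fD f$. Both envelopes are attained on countably many simple functions, so they equal the envelopes over some $\fD_\xi$. Since $\fD_{\xi+1}$ controls $\fD_\xi$, we get
\[u_\fD\ul f\le f\le\ell_\fD\ol f.\]
Suppose that $c=[\ul f<r]\wedge[f>s]\ne0$ for some rationals $r<s$. As $c\le[\ell_\fD\ol f>s]$, (E2) gives $d\in\fD$ which meets $c$ and on which $\ol f>s$. Since $d$ meets $[\ul f<r]$, it meets $[f<r]$ by (E1), and therefore it meets $[u_\fD\ul f<r]$. By (E2) there is $d'\in\fD$ which meets $d$ and on which $\ul f<r$.

On the nonzero element $a=d\wedge d'\in\fD$ we now have $\ul f<r$ and $\ol f>s$. By (E1), $f$ splits $\fD$ at $(a,r,s)$. This is impossible because $\fG(a,r,s)\sub\fD$.

\step{(4)} Apply Lemma \ref{dom} to $\CC=\fD$, obtaining a countable subalgebra $\fE$. By (3) and (E2),
\[[f>r]=[\ell_\fD f>r]\le[\ell_\fE f>r]\]
for all $f\in C(K)$ and $r\in\er$. Thus $\ell_\fE f=f$, and Lemma \ref{crit} completes the proof.
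\end{mypr}

\begin{cor}\label{ma}
Under {\rm MA$(\omega_1)$}, every Radon probability measure on a countably tight compact space is countably determined.
\end{cor}

\begin{mypr}
The axiom implies $\addN>\omega_1$. By Fremlin \cite{Fr97}, it also implies that a compact space carrying a measure of uncountable type maps continuously onto $[0,1]^{\omega_1}$. Such a space is not countably tight, so Theorem \ref{tight} covers all measures.
\end{mypr}

\mysec{An example}

We now show that the assumption $\addN>\omega_1$ cannot be dropped, even if countable tightness is strengthened considerably. The coding of slaloms by independent sets comes from Bartoszy\'nski's proof of Theorem \ref{bart}. Unbounded chains of small slaloms were used to build compacta by Fremlin and Kunen \cite{FK}, and later by Todor\v{c}evi\'c and by Borodulin-Nadzieja and Inamdar; see \cite{BI}. Coherent finite-to-one functions are borrowed from the classical construction of Aronszajn trees.

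\begin{thm}\label{example}
Assume $\addN=\omega_1$. There is a compact space $K$ such that $P(K^\omega)$ is Fr\'echet--Urysohn and some $\mu\in P(K)$ is not countably determined.
\end{thm}

\begin{mypr}
{\bf (1) The parameters.} By Theorem \ref{bart}, fix functions $h_\alpha\in\omega^\omega$, $\alpha<\omega_1$, such that no slalom captures all of them. Partition $\omega$ into infinite sets $R_{n,j}$, $n,j\in\omega$, and put $R_n=\bigcup_jR_{n,j}$. Give each $i\in R_n$ the weight $w(i)=2^{-n-3}$. For $A\sub\omega$ write $w(A)=\sum_{i\in A}w(i)$ and $A[m]=\{i\in A:i\ge m\}$.

We construct functions $e_\alpha:\alpha\to\omega$ and sets $A_\alpha\sub\omega$ so that:
\begin{enumerate}
\item[(a)] $e_\alpha$ is finite-to-one and, for $\beta<\alpha$, it agrees with $e_\beta$ at all but finitely many points of $\beta$;
\item[(b)] $\sum_{\beta<\alpha}w(A_\beta[e_\alpha(\beta)])\le1/4$;
\item[(c)] $A_\alpha$ consists of one point from each set $R_{n,h_\alpha(n)}$, $n\in\omega$, and is disjoint from $T_\alpha=\bigcup_{\beta<\alpha}A_\beta[e_\alpha(\beta)]$.
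\end{enumerate}

By (c) we have $w(A_\beta)=1/4$, so $w(A_\beta[m])\to0$ as $m\to\infty$. Hence a convergent sum of the form (b) can be made arbitrarily small by raising finitely many values of the function. It is thus enough to define $e_\alpha$ satisfying (a) for which this sum converges.

If $\alpha=\beta+1$, extend $e_\beta$ arbitrarily. If $\alpha$ is a limit, take $0=\alpha_0<\alpha_1<\dots$ converging to $\alpha$. On $[\alpha_k,\alpha_{k+1})$ use $e_{\alpha_{k+1}}$, raising finitely many values so that all of them are at least $k$ and this interval contributes at most $2^{-k}$ to the sum. Finally, (b) makes each $T_\alpha\cap R_n$ finite, so $A_\alpha$ can be chosen as in (c).

\step{(2) The space.} For $t\in2^\omega$ let $n_\alpha(t)=\min\{i\in A_\alpha:t(i)=1\}$, where $\min\emptyset=\infty$. Say that $\alpha$ is {\em blocked} at $(t,y)\in2^\omega\times2^{\omega_1}$ if there is $\beta<\alpha$ such that
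\[y(\beta)=1\quad\mbox{and}\quad e_\alpha(\beta)\le\min(n_\alpha(t),n_\beta(t)).\]
Let $K$ be the set of pairs $(t,y)$ such that, for every $\alpha<\omega_1$:
\begin{enumerate}
\item[(K1)] if $\alpha$ is blocked, then $y(\alpha)=0$;
\item[(K2)] if $\alpha$ is not blocked and $n_\alpha(t)<\infty$, then $y(\alpha)=1$.
\end{enumerate}
Being blocked is an open condition. On each clopen set $\{n_\alpha=i\}$, $i<\infty$, it is a clopen condition, since only finitely many $\beta$ satisfy $e_\alpha(\beta)\le i$. So the failure of (K1) or (K2) is open, and $K$ is compact.

Let $\fB_\alpha$ be the countable algebra of subsets of $K$ generated by the sets $G_i=\{t(i)=1\}$, $i\in\omega$, and $B_\beta=\{y(\beta)=1\}$, $\beta<\alpha$. Define the clopen sets
\[H_{\alpha,m}=B_\alpha\cap\{n_\alpha\ge m\},\qquad m\in\omega.\]
Conditions (K1) and (K2) give:
\begin{enumerate}
\item[(H1)] $B_\alpha\sm H_{\alpha,m}\in\fB_\alpha$;
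\item[(H2)] $H_{\alpha,m}\cap H_{\beta,m}=\emptyset$ whenever $\beta<\alpha$ and $e_\alpha(\beta)\le m$.
\end{enumerate}

\step{(3) The measure.} For $t\in2^\omega$ define $y_t$ recursively, putting $y_t(\alpha)=1$ if and only if $n_\alpha(t)<\infty$ and $\alpha$ is not blocked at $(t,y_t)$. Then $(t,y_t)\in K$, and each function $t\mapsto y_t(\alpha)$ is Borel. Let $\lambda$ be the product measure on $2^\omega$ with $\lambda\{t:t(i)=1\}=w(i)$. Let $\mu\in P(K)$ be given on clopen sets $C$ by
\[\mu(C)=\lambda\{t:(t,y_t)\in C\}.\]
The sets $G_i$ are stochastically independent with $\mu(G_i)=w(i)$, and $\mu(B_\alpha)\le w(A_\alpha)=1/4$.

If $t$ vanishes on $T_\alpha$, then $\alpha$ is not blocked at $(t,y_t)$. Indeed, a blocking $\beta$ would have $e_\alpha(\beta)\le n_\beta(t)<\infty$, so that $n_\beta(t)\in T_\alpha$. Since $A_\alpha\cap T_\alpha=\emptyset$, independence and (b) yield
\[(\ddagger)\qquad\mu(G_i\sm B_\alpha)\le w(i)\,w(T_\alpha)\le w(i)/4\qquad\mbox{for } i\in A_\alpha.\]

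\step{(4) $\mu$ is not countably determined.} For a closed set $F$ with $\mu(F)>1/2$ put
\[I(F)=\{i:\mu(F\cap G_i)\le w(i)/4\}.\]
The functions $(\chi_{G_i}-w(i))/\sqrt{w(i)(1-w(i))}$ are orthonormal in $L_2(\mu)$. For $i\in I(F)$ the corresponding coefficient of $\chi_F$ has modulus at least $\sqrt{w(i)}/4$. Bessel's inequality gives $w(I(F))\le16$.

Suppose that a countable family determines $\mu$, and let $F_0,F_1,\dots$ list its members of measure greater than $1/2$. Each set $I_k=\bigcup_{j\le k}I(F_j)$ has finite weight, so $|I_k\cap R_n|\le2^n$ for all large $n$. Let $k(n)$ be the largest $k\le n$ for which this inequality holds, and put
\[S(n)=\{j:R_{n,j}\cap I_{k(n)}\ne\emptyset\}.\]
For the finitely many $n$ with no such $k$ put $S(n)=\emptyset$. Then $S$ is a slalom and $k(n)\to\infty$.

For every $\alpha$, some $F_k$ lies in the open set $K\sm B_\alpha$. Then $A_\alpha\sub I_k$ by $(\ddagger)$, so $S$ captures $h_\alpha$. This contradicts the choice of the functions $h_\alpha$.

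\step{(5) Approaching a measure.} Let $M\sub P(K^\omega)$ and $\nu\in\ol M$. We have to find a sequence in $M$ converging to $\nu$.

Let $\fC_\alpha$ be the countable algebra on $K^\omega$ generated by the preimages of members of $\fB_\alpha$ under the coordinate projections $\pi_i$. Every clopen subset of $K^\omega$ belongs to some $\fC_\alpha$. For $\rho\in P(K^\omega)$ define $\bar\rho\in P(K)$ by
\[\bar\rho(E)=\sum_{i\in\omega}2^{-i-1}\rho(\pi_i^{-1}[E]).\]
The map $\rho\mapsto\bar\rho$ is continuous. Let $\Delta(\rho,m)$ be the maximum of $|\bar\rho(E)-\bar\nu(E)|$ over the finite algebra generated by the sets $G_i$, $i<m$.

For $\delta<\omega_1$, a {\em $\delta$-approach} is a sequence of pairs $(\rho_k,m_k)\in M\times\omega$ such that
\[m_k\to\infty,\qquad\Delta(\rho_k,m_k)\to0,\qquad\rho_k(C)\to\nu(C)\ \mbox{ for all }C\in\fC_\delta.\]
Such sequences exist because $\nu\in\ol M$ and $\fC_\delta$ is countable. For $\delta\le\gamma$ let
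\[V(\delta,\gamma,m)=\bigcup\{H_{\beta,m}:\delta\le\beta<\gamma,\ e_\gamma(\beta)\le m\}.\]
These sets have two properties.
\begin{enumerate}
\item[(V1)] If $\delta'\le\delta\le\gamma\le\gamma'$, then $V(\delta,\gamma,m)\sub V(\delta',\gamma',m)$ for all large $m$.
\item[(V2)] If $\delta'\le\delta\le\gamma$, then for all large $m$ the sets $V(\delta',\delta,m)$ and $H_{\gamma,m}$ are disjoint subsets of $V(\delta',\gamma+1,m)$.
\end{enumerate}
The first follows from (a). The second follows from the first, since $V(\delta',\gamma,m)\cap H_{\gamma,m}=\emptyset$ by (H2).

Let $\sigma(\delta)$ be the supremum of the numbers
\[\limsup_k\bar\rho_k(V(\delta,\gamma,m_k))\]
over all $\delta$-approaches and all $\gamma\in[\delta,\omega_1)$. The function $\sigma:\omega_1\to[0,1]$ is nonincreasing, so it has a constant value $\sigma^*$ from some $\delta_0$ on. The sets $\bigcap_mH_{\gamma,m}$ are pairwise disjoint by (H2). Increasing $\delta_0$, we may therefore assume that
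\[\lim_m\bar\nu(H_{\gamma,m})=0\qquad\mbox{for all }\gamma\ge\delta_0.\]

\step{(6) An extremal approach.} Given $\delta_j\ge\delta_0$, choose a $\delta_j$-approach and, using (V1), an ordinal $\delta_{j+1}>\delta_j$ such that the upper limit above, taken for $V(\delta_j,\delta_{j+1},\cdot)$, exceeds $\sigma^*-2^{-j}$. Put $\delta=\sup_j\delta_j$ and enumerate $\fC_\delta=\bigcup_j\fC_{\delta_j}$ as $\{C_i:i\in\omega\}$.

By (V1), the $j$th approach has a term, which we denote by $(\rho_j,m_j)$, such that $m_j\ge j$, $\Delta(\rho_j,m_j)<2^{-j}$,
\[\bar\rho_j(V(\delta_0,\delta,m_j))>\sigma^*-2^{-j},\]
and $|\rho_j(C_i)-\nu(C_i)|<2^{-j}$ for all $i\le j$ with $C_i\in\fC_{\delta_j}$. These terms form a $\delta$-approach, and in particular a $\delta_0$-approach.

Let $\gamma\ge\delta$. By (V2) and the definition of $\sigma(\delta_0)$,
\[\sigma^*+\limsup_j\bar\rho_j(H_{\gamma,m_j})\le\limsup_j\bar\rho_j(V(\delta_0,\gamma+1,m_j))\le\sigma^*.\]
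So $\bar\rho_j(H_{\gamma,m_j})\to0$. For $m\le m_j$ we have $H_{\gamma,m}\sub H_{\gamma,m_j}\cup\{m\le n_\gamma<m_j\}$, and the last set belongs to the algebra generated by the sets $G_i$, $i<m_j$. Hence
\[\limsup_j\bar\rho_j(H_{\gamma,m})\le\bar\nu\{m\le n_\gamma<\infty\},\]
and the right-hand side tends to $0$ as $m\to\infty$.

\step{(7) Convergence.} We show by induction on $\gamma\ge\delta$ that $\rho_j\to\nu$ on $\fC_\gamma$. The case $\gamma=\delta$ and the limit steps are immediate.

Let $C\in\fC_{\gamma+1}$ be a Boolean combination of cylinders over the first $N$ coordinates. Replace $B_\gamma$ by $B_\gamma\sm H_{\gamma,m}$ throughout this combination. By (H1) the resulting set $C^m$ belongs to $\fC_\gamma$, and
\[\rho(C\btu C^m)\le2^N\bar\rho(H_{\gamma,m})\qquad\mbox{for every }\rho\in P(K^\omega).\]
The inductive hypothesis gives
\[\limsup_j|\rho_j(C)-\nu(C)|\le2^N\big(\limsup_j\bar\rho_j(H_{\gamma,m})+\bar\nu(H_{\gamma,m})\big).\]
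By (5) and (6), this bound tends to $0$ as $m\to\infty$. Thus $\rho_j\to\nu$ on all clopen sets. As $K^\omega$ is zero-dimensional, this is $weak^*$ convergence.
\end{mypr}

\begin{cor}\label{equiv}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\addN>\omega_1$;
\item[(ii)] every measure of countable type on a countably tight compact space is countably determined;
\item[(iii)] whenever $P(K\times K)$ is countably tight, every $\mu\in P(K)$ is countably determined;
\item[(iv)] whenever $P(K^\omega)$ is Fr\'echet--Urysohn, every $\mu\in P(K)$ is countably determined.
\end{enumerate}
\end{cor}

\begin{mypr}
Theorem \ref{tight} gives (i)$\Rightarrow$(ii). If $P(K\times K)$ is countably tight, then so is $K$, and all measures on $K$ have countable type by the main theorem of \cite{PS15}. Hence (ii)$\Rightarrow$(iii). Since $P(K\times K)$ embeds into $P(K^\omega)$, we have (iii)$\Rightarrow$(iv). Theorem \ref{example} gives (iv)$\Rightarrow$(i).
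\end{mypr}

\begin{remark}\rm
Consider statement (iv) with $P(K)$ in place of $P(K^\omega)$. It holds under MA$(\omega_1)$ by Corollary \ref{ma}, and it fails if $\addN=\omega_1$ by Theorem \ref{example}. So it is also independent of ZFC. We do not know whether it follows from $\addN>\omega_1$ alone. By Theorem \ref{tight}, the only possible obstacle is a measure of uncountable type.
\end{remark}

\end{document}
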